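\documentclass{article}
\usepackage[left=3cm,top=3cm,right=3cm,bottom=2cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\renewcommand{\phi}{\varphi}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Kr}{\mathsf{K}}
\newcommand{\Hu}{\mathsf{H}}
\newcommand{\FP}{\mathsf{FP}}
\newcommand{\Co}{\mathsf{C}}
\newcommand{\Con}{\mathsf{Cons}}
\newcommand{\Corr}{\mathsf{Corr}}
\newcommand{\Elem}{\mathsf{Elem}}
\newcommand{\Ind}{\mathsf{Ind}}
\newcommand{\Val}{\mathsf{Val}}
\newcommand{\VO}{\mathsf{Val}_{\Omega}}
\newcommand{\HC}{\mathrm{HC}}
\newcommand{\ML}{\mathrm{ML}}
\newcommand{\dm}[1]{\langle{#1}\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
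\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\title{Correspondence and Consequence for Possibility Semantics\\ via $\Omega$-Logic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
This paper determines the exact strength of possibility semantics for the basic modal language. Consequence over full possibility frames, consequence over complete modal algebras, and first-order definability over full possibility frames are each many-one equivalent to validity in Woodin's $\Omega$-logic. It follows that the analogue for possibility frames of Thomason's reduction of second-order logic to modal logic is independent of ZFC.

If there is a proper class of Woodin cardinals, these notions are invariant under forcing, unlike their Kripke counterparts. Under the same hypothesis, we show that the $\Omega$ conjecture is equivalent to a completeness theorem for correspondence theory: every first-order correspondence over full possibility frames is witnessed by definable valuations. We also prove that Humberstone's original frames lie strictly between Kripke frames and full possibility frames, which answers a question of Holliday.
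\end{abstract}

\section{Introduction}

\paragraph{Possibility semantics.} In the semantics introduced by Humberstone \cite{Hu81} and generalized by Holliday \cite{Ho25}, formulas are evaluated at partial states, and propositions are regular open sets of states. Full possibility frames are dual to complete and completely additive modal algebras, so they are what becomes of Kripke frames when atomicity is given up. They characterize more logics than Kripke frames do, and \cite{Ho25} singles out a better understanding of these logics as a major open problem. On the side of correspondence, Yamamoto \cite{Ya17} showed that Sahlqvist formulas define elementary classes of full possibility frames. Zhao \cite{Zh16} extended this to inductive formulas by adapting the algorithm ALBA.

\paragraph{The limits of correspondence theory.} These theorems give sufficient conditions, and are proved by exhibiting suitable minimal valuations. Two questions remain. How complex are correspondence and consequence in general? And how much of them can be reached by exhibiting valuations?

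For Kripke frames, first-order definability is undecidable \cite{Ch91}, and Thomason \cite{Th75} reduced full second-order logic to frame consequence. At the other extreme, consequence over completely additive algebras is recursively axiomatizable \cite{HL19}. Complete algebras inherit many incompleteness phenomena from Kripke frames \cite{Li04,Vo12}, but to our knowledge their consequence relation has not been classified. Thomason's argument needs the power set of a set of worlds, and a possibility frame may have no worlds at all.

\paragraph{Main results.} Both questions are answered by Woodin's $\Omega$-logic \cite{Wo99,BCL06}. A sentence of set theory is $\Omega$-valid if it holds in every rank initial segment of every generic extension of the universe. For the language with a single box we prove the following.
\begin{enumerate}
\item Consequence, correspondence and first-order definability over full possibility frames are many-one equivalent to $\Omega$-validity. So is consequence over complete modal algebras (Theorem \ref{thm:main}). No large cardinals are needed for this.
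\item Whether second-order validity reduces to consequence over full possibility frames is independent of ZFC. Given a proper class of Woodin cardinals, none of the notions in item 1 can be changed by forcing (Theorem \ref{thm:indep}).
\item Given a proper class of Woodin cardinals, the method of minimal valuations, extended to all valuations definable in a universally Baire way, is sound. It is complete for correspondence over full possibility frames if and only if the $\Omega$ conjecture holds. Over Kripke frames it is incomplete (Theorem \ref{thm:omega}).
\item For Humberstone's original frames, consequence is equivalent to full second-order validity. They characterize strictly more logics than Kripke frames and strictly fewer than full possibility frames (Theorems \ref{thm:main} and \ref{thm:humb}). This comparison is left open in \cite[Sections 1 and 8.2]{Ho25}.
\end{enumerate}

\paragraph{Methodology.} A frame in a generic extension can be turned into a full possibility frame of the ground model. Conversely, a complete algebra for the tense logic of well-orders becomes a Kripke frame in a generic extension. These constructions are modal versions of the two-step iteration and the quotient of Solovay and Tennenbaum \cite{ST71}. The coding of set theory in Kripke frames is a variant of the idea of \cite{Th75}, and we give it in full.

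The closest set-theoretic work is that of Ikegami and V\"a\"an\"anen \cite{IV15}, who relate Boolean-valued second-order logic to $\Omega$-logic and prove its forcing invariance from large cardinals. In that logic, the domain of individuals and the algebra of truth values are supplied by the semantics. Here both have to be recovered from one equation in one operator.

\paragraph{Structure of the paper.} Sections \ref{sec:poss} and \ref{sec:omega} fix the modal and set-theoretic background. Section \ref{sec:env} contains the two transfer constructions. Section \ref{sec:trans} translates set theory into the modal language, and Section \ref{sec:sound} proves the translation sound. Section \ref{sec:results} derives items 1, 2 and 4, and Section \ref{sec:val} proves item 3. Section \ref{sec:concl} concludes.

\section{Preliminaries on possibility semantics}\label{sec:poss}

This section recalls the notions we need from \cite{Ho25,Zh16}. Formulas belong to the basic modal language unless stated otherwise.

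\subsection{Relational and algebraic semantics}

A \emph{modal algebra} is a Boolean algebra with an operation $\Diamond$ preserving finite joins; polymodal algebras have several such operations. It is \emph{complete} if its Boolean reduct is. Complete additivity is not required. A set of nonzero elements is \emph{dense} if every nonzero element lies above one of its members.

Given a poset $(W,\sqsubseteq)$, a relation $R$ on $W$ and $X\subseteq W$, put
\[-X=\{w\mid (\forall v\sqsubseteq w)\ v\notin X\},\qquad \Box X=\{w\mid R[w]\subseteq X\},\qquad {\downarrow}w=\{v\mid v\sqsubseteq w\}.\]
The set $X$ is \emph{regular open} if $X={-}{-}X$. If $X$ is a down-set, then $-X$ is regular open. The regular open sets form a complete Boolean algebra, with intersection as meet and $-$ as complement. The sets ${-}{-}{\downarrow}w$ are dense in it.

\begin{definition}
A \emph{full possibility frame} is a structure $\F=(W,\sqsubseteq,R)$ as above, with $W\neq\varnothing$, whose regular open sets are closed under $\Box$. They then form a complete modal algebra $\F^+$, with $\Diamond X=-\Box{-}X$. \emph{Valuations} take values in $\F^+$, and $\F\vDash\phi$ means that $\phi$ has value $W$ under every valuation.
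\end{definition}

\emph{Kripke frames} are the case in which $\sqsubseteq$ is the identity. A \emph{Humberstone frame} is a nonempty poset with a relation $R$ such that
\begin{itemize}
\item[(H1)] if $x'\sqsubseteq x$ and $x'Ry$, then $xRy$;
\item[(H2)] if $xRy$ and $y'\sqsubseteq y$, then $xRy'$;
\item[(H3)] if $xRy$, then there is $x'\sqsubseteq x$ such that $x''Ry$ for all $x''\sqsubseteq x'$.
\end{itemize}
Kripke frames are Humberstone frames, and Humberstone frames are full possibility frames \cite{Ho25}. In a Humberstone frame, by (H2), $x\in\Diamond X$ iff every $x'\sqsubseteq x$ has a successor in $X$.

\begin{lemma}\label{lem:full}
The full possibility frames are the models of a single first-order sentence.
\end{lemma}
\begin{proof}
A regular open set $X$ is the intersection of the regular open sets $-{\downarrow}y$ for $y\in -X$, and $\Box$ preserves intersections. So it suffices to say that $\sqsubseteq$ is a partial order and each $\Box({-}{\downarrow}y)$ is regular open.
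\end{proof}

\subsection{Consequence and correspondence}

Let $\Kr$, $\Hu$, $\FP$ and $\Co$ be the classes of Kripke frames, Humberstone frames, full possibility frames and complete modal algebras. For such a class $\mathsf X$, write $\phi\vDash_{\mathsf X}\psi$ if every member of $\mathsf X$ validating $\phi$ validates $\psi$. Let $\ML(\mathsf X)$ be the set of logics of subclasses of $\mathsf X$.

Let $\alpha$ be a first-order sentence in $\sqsubseteq$ and $R$. We say that $\phi$ \emph{implies} $\alpha$ if every full possibility frame validating $\phi$ satisfies $\alpha$. If the converse also holds, $\phi$ \emph{corresponds to} $\alpha$. We will classify the following sets, regarded as sets of natural numbers:
\begin{align*}
\Con_{\mathsf X}&=\{(\phi,\psi)\mid \phi\vDash_{\mathsf X}\psi\},\\
\Corr&=\{(\phi,\alpha)\mid \phi\text{ corresponds to }\alpha\},\\
\Elem&=\{\phi\mid \phi\text{ corresponds to some }\alpha\},\\
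\Ind&=\{\phi\mid \phi\vDash_\FP\psi\text{ and }\psi\vDash_\FP\phi\text{ for some inductive }\psi\}.
\end{align*}
About inductive formulas we only use that they form a decidable set containing the variable-free formulas, and that $\Ind\subseteq\Elem$, which is the correspondence theorem of \cite{Zh16}.

Truth of a formula under a given valuation is first-order in the frame expanded by that valuation. Hence it is absolute between transitive models of set theory, and validity on a countable frame is a $\Pi^1_1$ property.

\section{Preliminaries on $\Omega$-logic}\label{sec:omega}

We work in ZFC, and refer to \cite{Je03} for forcing. Generic extensions are by set forcing, and assertions about them abbreviate assertions about the forcing relation. Many-one reducibility and equivalence are written $\leq_m$ and $\equiv_m$.

\subsection{$\Omega$-validity}

\begin{definition}
$\Val$ is the set of sentences $\theta$ of set theory such that $V_\beta\vDash\theta$ for all ordinals $\beta>0$. The set $\VO$ of \emph{$\Omega$-valid} sentences consists of those $\theta$ which belong to $\Val$ in every generic extension.
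\end{definition}

\begin{fact}[cf.\ \cite{Va01}]\label{fact:pi2}
The set $\Val$ is $\Pi_2$-definable. For every $\Pi_2$ formula $\pi(n)$ there is a computable map $n\mapsto\theta_n$ such that ZFC proves $\forall n\in\omega\,(\pi(n)\leftrightarrow\theta_n\in\Val)$. Moreover, $\Val$ is many-one equivalent to validity in full second-order logic.
\end{fact}

Both the continuum hypothesis and its negation are $\Pi_2$ and forceable. Applying Fact \ref{fact:pi2} to whichever is true, we get
\begin{equation}\label{eq:strict}
\VO\subsetneq\Val.
\end{equation}
Call a definable set $X\subseteq\omega$ \emph{persistent} if $X\subseteq X^{V[G]}$ for every generic extension $V[G]$. The next lemma is immediate from the definitions.

\begin{lemma}\label{lem:upper}
If $X$ is $\Pi_2$-definable and persistent, then $X\leq_m\VO$ by the map of Fact \ref{fact:pi2}.
\end{lemma}

\subsection{$\Omega$-provability}

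The material of this subsection is used only in Theorem \ref{thm:indep}(1) and Section \ref{sec:val}. Reals are subsets of $\omega$, $\HC$ is the set of hereditarily countable sets, and PCW is the statement that there is a proper class of Woodin cardinals.

A set $A\subseteq\RR$ is \emph{universally Baire} \cite{FMW92} if for every poset $Q$ there are trees $T,T'$ such that $A$ is the projection $p[T]$, and $Q$ forces $p[T']=\RR\setminus p[T]$. For $Q$-generic $G$, the set $A^G=p[T]^{V[G]}$ does not depend on the choice of trees.

\begin{fact}[Woodin, building on Martin and Steel; see \cite{BCL06,La04,St09}]\label{fact:woodin}
Assume PCW. Let $A,B$ be universally Baire and let $V[G]$ be a generic extension.
\begin{enumerate}
\item $\VO$ is the same in $V$ and in $V[G]$.
\item Every set of reals in $L(A,\RR)$ is universally Baire. Moreover, $L(A,\RR)$ satisfies the axiom of determinacy, so it contains no $\omega_1$-sequence of distinct reals.
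\item $(\HC,\in,A,B)\prec(\HC^{V[G]},\in,A^G,B^G)$.
\end{enumerate}
\end{fact}

\begin{definition}[cf.\ \cite{BCL06,KW09}]
Assume PCW. An \emph{$A$-closed model} is a countable transitive model $M$ of ZFC such that $A^G\cap M[G]\in M[G]$ whenever $G$ is $V$-generic for a poset in $M$. A sentence $\theta$ is \emph{$\Omega$-provable} if, for some universally Baire $A$, every $A$-closed model satisfies ``$\theta\in\VO$''. The \emph{$\Omega$ conjecture} states that every $\Omega$-valid sentence is $\Omega$-provable.
\end{definition}

The further conditions on $A$ found in the literature are automatic under PCW.

\section{Semantic environment: frames and generic extensions}\label{sec:env}

In this section we move frames between the ground model and its generic extensions, in both directions.

\subsection{From generic frames to possibility frames}

\begin{definition}
Let $\B$ be a nontrivial complete Boolean algebra, and $\dot\F=(\dot W,\dot\sqsubseteq,\dot R)$ a $\B$-name for a full possibility frame. The points of $\B*\dot\F$ are the pairs $(b,\dot x)$ with $0\neq b\in\B$ and $\Vdash\dot x\in\dot W$, where $(b,\dot x)$ and $(b,\dot y)$ are identified if $b\Vdash\dot x=\dot y$. We use a set of representatives. Put
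\begin{align*}
(c,\dot y)\sqsubseteq(b,\dot x)&\iff c\leq b\text{ and }c\Vdash\dot y\mathrel{\dot\sqsubseteq}\dot x,\\
(b,\dot x)\mathrel R(c,\dot y)&\iff c\leq b\text{ and }c\Vdash\dot x\mathrel{\dot R}\dot y.
\end{align*}
\end{definition}

We write $\equiv^n$ for agreement on first-order sentences of quantifier rank at most $n$. The second item below is a preservation property in the style of Feferman and Vaught.

\begin{lemma}\label{lem:iter}
\begin{enumerate}
\item $\B*\dot\F$ is a full possibility frame, and $\B*\dot\F\vDash\phi$ iff $\Vdash(\dot\F\vDash\phi)$.
\item If $\Vdash\dot\F\equiv^n\dot\GG$, then $\B*\dot\F\equiv^n\B*\dot\GG$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) For a name $\dot X$ for a subset of $\dot W$, let $\dot X^*=\{(b,\dot x)\mid b\Vdash\dot x\in\dot X\}$. The forcing clauses for conjunction, negation and the universal quantifier give
\begin{equation}\label{eq:star}
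(\dot X\cap\dot Y)^*=\dot X^*\cap\dot Y^*,\qquad(-\dot X)^*=-(\dot X^*),\qquad(\Box\dot X)^*=\Box(\dot X^*).
\end{equation}
In particular, $\dot X^*$ is regular open if $\dot X$ is forced to be.

Conversely, let $Y$ be regular open in $\B*\dot\F$, and consider the name $\dot Y=\{(\dot y,d)\mid(d,\dot y)\in Y\}$. Since $Y\subseteq\dot Y^*$, we have $(-\dot Y)^*\subseteq-Y$. If $(b,\dot x)\notin(-\dot Y)^*$, there are $(d,\dot y)\in Y$ and a nonzero $c\leq b\wedge d$ forcing $\dot y\mathrel{\dot\sqsubseteq}\dot x$. Then $(c,\dot y)$ belongs to $Y$ and refines $(b,\dot x)$, so $(b,\dot x)\notin-Y$. Hence $-Y=(-\dot Y)^*$, and $Y=({-}{-}\dot Y)^*$.

Thus the regular open sets are exactly the sets $\dot X^*$ with $\dot X$ a name for a regular open set. By (\ref{eq:star}), they are closed under $\Box$, and $(\cdot)^*$ commutes with the evaluation of formulas. Also, $\dot X^*$ is the whole frame iff $\Vdash\dot X=\dot W$. The claim about validity follows by the maximum principle.

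(2) Fix a name for a winning strategy of Duplicator in the $n$-round Ehrenfeucht--Fra\"iss\'e game on $\dot\F$ and $\dot\GG$. In the game on $\B*\dot\F$ and $\B*\dot\GG$, answer $(b,\dot x)$ by $(b,\dot y)$, where $\dot y$ names the answer of that strategy to the play so far. Corresponding atomic statements about the names played have equal Boolean values. These values and the first coordinates determine all atomic relations between the pairs, including equality. So Duplicator wins.
\end{proof}

\begin{theorem}[Persistence]\label{thm:pers}
The sets $\Con_\FP$, $\Con_\Co$, $\Corr$, $\Elem$ and $\Ind$ are persistent.
\end{theorem}
\begin{proof}
Suppose $\phi\nvDash_\FP\psi$ in a generic extension. Restricting to a condition, we get $\B$ and a name $\dot\F$ forced to validate $\phi$ and not $\psi$. Then $\B*\dot\F$ shows that $\phi\nvDash_\FP\psi$ in $V$.

For $\Con_\Co$, let $\dot\A$ name a complete modal algebra. The names for its elements, modulo forced equality, form a modal algebra in $V$. It is complete, since the join of a set of names is a name for their join in $\dot\A$. By the maximum principle it validates exactly the formulas forced to be valid in $\dot\A$. Now argue as before.

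Next, suppose that $\phi$ corresponds to $\alpha$ in $V$ but not in some extension. Take $\B$ and $\dot\F$ such that exactly one of $\dot\F\vDash\phi$ and $\dot\F\vDash\alpha$ holds in each extension by $\B$. Let $n$ bound the quantifier ranks of $\alpha$ and of the sentence of Lemma \ref{lem:full}. Restricting $\B$, we may assume that the rank-$n$ theory of $\dot\F$ is decided. Then one of the two statements is forced to be true and the other is forced to be false.

The rank-$n$ theory is consistent and finite up to equivalence, so it has a countable model $\GG$ in $V$. This is a full possibility frame, and $\Vdash\dot\F\equiv^n\check\GG$. We obtain:
\begin{center}
\begin{tabular}{r c l l}
$\Vdash(\dot\F\vDash\alpha)$ & iff & $\GG\vDash\alpha$ & (choice of $\GG$)\\
& iff & $\GG\vDash\phi$ & (correspondence in $V$)\\
& iff & $\Vdash(\check\GG\vDash\phi)$ & ($\Pi^1_1$ absoluteness)\\
& iff & $\B*\check\GG\vDash\phi$ & (Lemma \ref{lem:iter}(1))\\
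& iff & $\B*\dot\F\vDash\phi$ & (Lemma \ref{lem:iter}(2), correspondence in $V$)\\
& iff & $\Vdash(\dot\F\vDash\phi)$ & (Lemma \ref{lem:iter}(1)).
\end{tabular}
\end{center}
This is a contradiction. The claims about $\Elem$ and $\Ind$ follow from those about $\Corr$ and $\Con_\FP$.
\end{proof}

\subsection{From complete algebras to generic Kripke frames}

Consider a language with finitely many diamonds $\dm r$, with boxes $[r]$, and with an involution $r\mapsto\breve r$ on the indices. Among the diamonds are $\E$, which the involution fixes, and $\dm<$ and $\dm>$, which it exchanges. Put $\min(p)=p\wedge\neg\dm>p$. Let $\mathsf{WO}$ be the conjunction, over all $r$, of
\begin{itemize}
\item[(W1)] $p\to\E p$, \quad $\E\E p\to\E p$, \quad $\dm rp\to\E p$;
\item[(W2)] $p\to[r]\dm{\breve r}p$;
\item[(W3)] $\E p\to\E\min(p)$, \quad $\E p\to p\vee\dm<p\vee\dm>p$.
\end{itemize}
By (W2), in any algebra validating $\mathsf{WO}$,
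\begin{equation}\label{eq:conj}
a\wedge\dm rb=0\iff\dm{\breve r}a\wedge b=0.
\end{equation}
So every diamond is a left adjoint, and preserves all existing joins. A \emph{standard frame} is a Kripke frame for this language which validates $\mathsf{WO}$ and interprets $\E$ by the universal relation.

\begin{lemma}\label{lem:atom}
Suppose an algebra validates $\mathsf{WO}$, and $\E a=1$ for all $a\neq0$. Then $\min(a)$ is an atom for all $a\neq0$.
\end{lemma}
\begin{proof}
By (W3), $\min(a)\neq0$. Let $b,c\leq\min(a)$ be disjoint, with $c\neq0$. By the definition of $\min$, both $b\wedge\dm>c$ and $c\wedge\dm>b$ are $0$. By (\ref{eq:conj}), so is $b\wedge\dm<c$. But $c\vee\dm<c\vee\dm>c=1$ by (W3), so $b=0$.
\end{proof}

\begin{theorem}[Generic representation]\label{thm:rep}
Let $\A$ be a nontrivial complete algebra validating $\mathsf{WO}$. Then $\CC=\{c\in\A\mid\E c=c\}$ is a complete Boolean subalgebra. For every $\CC$-generic $G$, there is in $V[G]$ a standard frame validating all formulas valid in $\A$. If $\A$ has a countable dense subset, this frame is countable in $V[G]$.
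\end{theorem}
\begin{proof}
$\CC$ is closed under joins since $\E$ preserves them, and under complements by (W1) and (\ref{eq:conj}). For $c\in\CC$ we have $\dm r(a\wedge c)\leq c$ and $\dm r(a\wedge\neg c)\leq\neg c$, whence $\dm r(a\wedge c)=\dm ra\wedge c$. So in $V[G]$ the relation
\[a\sim b\iff a\wedge c=b\wedge c\text{ for some }c\in G\]
is a congruence. The quotient $\A/G$ validates all formulas valid in $\A$. By (\ref{eq:conj}), $[a]\neq0$ iff $\E a\in G$. Hence $\A/G$ is nontrivial and satisfies the hypothesis of Lemma \ref{lem:atom}. In particular it is atomic.

We show that $\A/G$ is complete in $V[G]$. Let $X=\dot X_G$ be a subset of $\A$. In $V$, let $c_a\in\CC$ be the Boolean value of $\check a\in\dot X$, and put
\[s=\bigvee_{a\in\A}(a\wedge c_a).\]
If $a\in X$, then $c_a\in G$, so $[a]\leq[s]$. Suppose $[a]\leq[u]$ for all $a\in X$. Some $c\in G$ forces that $\E(a\wedge\neg u)\notin\dot G$ for all $a\in\dot X$. This means that $c\wedge c_a\wedge\E(a\wedge\neg u)=0$ for all $a\in\A$. Hence $c\wedge c_a\wedge a\leq u$ for all $a$, so $c\wedge s\leq u$ and $[s]\leq[u]$.

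Thus $\A/G$ is complete and atomic, and its diamonds preserve all joins by (\ref{eq:conj}). It is therefore the full power set algebra of a Kripke frame on its atoms, and this frame is standard.

Finally, let $D\in V$ be dense in $\A$ and let $[a]$ be an atom. Then $\E a=\bigvee\{\E d\mid d\in D,\ d\leq a\}$ belongs to $G$. By genericity $\E d\in G$ for some such $d$, so $[d]=[a]$. Hence there are at most $|D|$ atoms.
\end{proof}

\section{The translation of set theory into the modal language}\label{sec:trans}

In this section we compute a basic modal formula $\phi_\theta$ from a sentence $\theta$ of set theory. There are three stages.

\paragraph{Stage 1: A first-order description of a counterexample.} Let $\chi_\theta$ be the conjunction of the axiom of extensionality with the following sentence:
\begin{quote}
there is a function $f$ whose domain is an ordinal $\eta>\omega+1$, such that for all $\beta<\eta$ and all $x$ we have $x\in f(\beta)$ iff $x\subseteq f(\gamma)$ for some $\gamma<\beta$, and such that the relativization of $\theta$ to $f(\beta)$ fails for some $0<\beta<\eta$.
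\end{quote}
If $\theta\notin\Val$, then $V_\lambda\vDash\chi_\theta$ for all large limit $\lambda$. Conversely, let $M$ be a transitive model of $\chi_\theta$ which contains all subsets of its members. Then $f(\beta)=V_\beta$ by induction on $\beta$. Hence $\theta\notin\Val$, and $M\supseteq V_{\omega+1}$ is uncountable.

\paragraph{Stage 2: A polymodal description.} On standard frames, every universal first-order sentence $\forall x_1\ldots\forall x_m\,\delta$ about the accessibility relations is expressed by a modal formula. Indeed, let $\delta^\circ$ result from the quantifier-free formula $\delta$ by the replacements
\[x_i\mathrel rx_j\ \mapsto\ \E(\min(p_i)\wedge\dm r\min(p_j)),\qquad x_i=x_j\ \mapsto\ \E(\min(p_i)\wedge\min(p_j)).\]
By Lemma \ref{lem:atom}, as $X$ ranges over the nonempty sets, $\min(X)$ ranges over the singletons. So the sentence holds iff $\bigwedge_i\E p_i\to\delta^\circ$ is valid.

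Write $\chi_\theta$ in prenex form as $\forall x_1\exists y_1\ldots\forall x_n\exists y_n\,\delta(\vec x,\vec y)$. We use the diamonds $\E$, $\dm<$, $\dm\ni$, $\dm{\not\ni}$, $\dm{a_i}$, $\dm{b_i}$ for $1\leq i\leq n$, together with their partners under the involution. Let $\Phi_\theta$ be the conjunction of $\mathsf{WO}$, the formulas
\begin{itemize}
\item[(M1)] $\bigwedge_i(\dm{a_i}\top\wedge\dm{b_i}\top)$ \quad and \quad $\bigwedge_i\E p_i\to\E\bigwedge_i\dm{a_i}p_i$,
\item[(M2)] $\E p\to\E(p\wedge\neg\dm\ni p)$,
\item[(M3)] $[\not\ni]\neg p\to\E([\ni]p\wedge[\not\ni]\neg p)$,
\end{itemize}
and the modal formulas expressing the following universal sentences:
\begin{itemize}
\item[(U1)] the relation $\not\ni$ is the complement of $\ni$, and all $a_i$ and $b_i$ are partial functions;
\item[(U2)] if $a_j(z)=a_j(z')$ for all $j\leq i$, then $b_i(z)=b_i(z')$;
\item[(U3)] $\delta(\vec a(z),\vec b(z))$, where $x\in y$ is read as $y\ni x$.
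\end{itemize}
In (U2) and (U3), function values are eliminated by quantifying universally over them.

\begin{lemma}\label{lem:code}
$\Phi_\theta$ is valid on some standard frame iff $\theta\notin\Val$. Every such frame is uncountable.
\end{lemma}
\begin{proof}
Suppose $\Phi_\theta$ is valid on a standard frame with domain $W$. By (M1) and (U1), the $a_i$ and $b_i$ are total functions, and $\vec a:W\to W^n$ is onto. By (U2) and (U3), the $b_i$ induce Skolem functions for $\chi_\theta$. So $W$, with the converse of $\ni$ as membership, satisfies $\chi_\theta$ and in particular is extensional. By (M2) it is well-founded, hence isomorphic to a transitive set $M$. The antecedent of (M3) holds at $x$ iff the value of $p$ is a subset of $x$, and the consequent says that this value is an element of $M$. By Stage 1, $\theta\notin\Val$ and $W$ is uncountable.

Conversely, if $\theta\notin\Val$, take $W=V_\lambda\vDash\chi_\theta$ with $\lambda$ a limit. Interpret $\E$ by $W\times W$, $<$ by a well-order, $\ni$ and $\not\ni$ as written, $\vec a$ by a surjection onto $W^n$, the $b_i$ by Skolem functions composed with $\vec a$, and each $\breve r$ by the converse of $r$.
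\end{proof}

\paragraph{Stage 3: One modality.} List the diamonds of Stage 2 as $\dm1,\ldots,\dm m$. Define variable-free formulas of the basic language by
\[\rho=\Diamond\Box\bot\wedge\Diamond\Diamond\top,\qquad\mu_0=\Box\bot,\qquad\mu_{k+1}=\Diamond\top\wedge\Box\mu_k.\]
Let the translation $t$ fix variables, commute with the Boolean connectives, and satisfy
\[t(\dm k\psi)=\Diamond(\Diamond\mu_k\wedge\Diamond(\rho\wedge t(\psi))).\]
The output is
\[\phi_\theta:=\rho\to t(\Phi_\theta).\]
For a modal algebra $\A$, let $\A_\rho$ be the Boolean algebra of elements below the value of $\rho$, with the operators $\dm ka=\rho\wedge\Diamond(\Diamond\mu_k\wedge\Diamond a)$. It is nontrivial iff $\A\nvDash\neg\rho$. If $\A$ is complete, or has a countable dense subset, then the same holds for $\A_\rho$.

\begin{lemma}\label{lem:uni}
\begin{enumerate}
\item $\A\vDash\phi_\theta$ iff $\A_\rho\vDash\Phi_\theta$.
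\item If $\theta\notin\Val$, then $\phi_\theta\nvDash_\Kr\neg\rho$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By induction on $\psi$, the value of $\rho\wedge t(\psi)$ in $\A$ under $p_i\mapsto u_i$ is the value of $\psi$ in $\A_\rho$ under $p_i\mapsto\rho\wedge u_i$.

(2) Let $(W,R_1,\ldots,R_m)$ be a standard frame validating $\Phi_\theta$. Form a Kripke frame $\F$ by adding to $W$ new points $d_0,\ldots,d_m$, and a new point $e_{kwv}$ whenever $wR_kv$. Its arrows are
\[d_k\to d_{k-1}\ \ (k\geq1),\qquad w\to d_0\ \ (w\in W),\qquad w\to e_{kwv},\qquad e_{kwv}\to v,\qquad e_{kwv}\to d_k.\]
One of the $R_k$ is universal, so every point other than $d_0,\ldots,d_m$ has at least two successors. By induction, $\mu_k$ holds exactly at $d_k$. The points which see $d_0$ are $d_1$ and the members of $W$, so $\rho$ holds exactly on $W$. Hence $(\F^+)_\rho$ is the power set algebra of $(W,R_1,\ldots,R_m)$, and (1) applies.
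\end{proof}

\section{Soundness of the translation}\label{sec:sound}

We now show that $\phi_\theta$ tests membership in $\VO$ over full possibility frames, and membership in $\Val$ over Kripke and Humberstone frames. Let $\alpha_0$ be the first-order correspondent of the variable-free formula $\neg\rho$.

\begin{theorem}\label{thm:sound}
For every sentence $\theta$ of set theory, the following are equivalent:
\begin{center}
\begin{tabular}{l l l}
(a) $\theta\in\VO$; & (b) $\phi_\theta\vDash_\Co\neg\rho$; & (c) $\phi_\theta\vDash_\FP\neg\rho$;\\
(d) $(\phi_\theta,\alpha_0)\in\Corr$; & (e) $\phi_\theta\in\Ind$; & (f) $\phi_\theta\in\Elem$.
\end{tabular}
\end{center}
\end{theorem}
\begin{proof}
(a)$\Rightarrow$(b). Let $\A$ be a complete modal algebra validating $\phi_\theta$ but not $\neg\rho$. Then $\A_\rho$ is nontrivial and complete, and validates $\Phi_\theta$. By Theorem \ref{thm:rep}, some generic extension has a standard frame validating $\Phi_\theta$. By Lemma \ref{lem:code}, $\theta\notin\Val$ in that extension.

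(b)$\Rightarrow$(c) holds because $\F^+$ is complete.

(c)$\Rightarrow$(a). If $\theta\notin\VO$, some $\B$ forces $\theta\notin\Val$. By Lemma \ref{lem:uni}(2), there is a name $\dot\F$ for a Kripke frame validating $\phi_\theta$ but not $\neg\rho$. By Lemma \ref{lem:iter}, $\B*\dot\F$ refutes (c).

Since $\neg\rho\to\phi_\theta$ is a tautology, (c) says that $\phi_\theta$ and $\neg\rho$ are valid on the same full possibility frames. So (c) is equivalent to (d) and implies (e), which implies (f).

(f)$\Rightarrow$(c). Suppose that $\phi_\theta\in\Elem$, and that $\F$ validates $\phi_\theta$ but not $\neg\rho$. A countable elementary substructure $\GG$ of $\F$ is a full possibility frame by Lemma \ref{lem:full}, and has the same two properties. The algebra $(\GG^+)_\rho$ has a countable dense subset. By Theorem \ref{thm:rep}, some generic extension has a countable standard frame validating $\Phi_\theta$. This contradicts Lemma \ref{lem:code} in that extension.
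\end{proof}

\begin{theorem}\label{thm:soundH}
The conditions $\theta\in\Val$, $\phi_\theta\vDash_\Hu\neg\rho$ and $\phi_\theta\vDash_\Kr\neg\rho$ are equivalent.
\end{theorem}
\begin{proof}
By Lemma \ref{lem:uni}(2) and $\Kr\subseteq\Hu$, it suffices to derive $\theta\notin\Val$ from a Humberstone frame $\F$ validating $\phi_\theta$ but not $\neg\rho$. We first show that $\F^+$ has the following property:
\begin{itemize}
\item[$(*)$] if $a\wedge\Diamond b\neq0$, there are nonzero $a'\leq a$ and $b'\leq b$ such that $a'\leq\Diamond u$ for all nonzero $u\leq b'$.
\end{itemize}
Take $x\in a$ and $y\in b$ with $xRy$, and $x'$ as in (H3). Put $a'={-}{-}{\downarrow}x'$ and $b'={-}{-}{\downarrow}y$. A nonzero $u\leq b'$ contains some $y'\sqsubseteq y$. By (H2) every refinement of $x'$ sees $y'$, so $x'\in\Diamond u$. This proves $(*)$.

In $(\F^+)_\rho$ we have $\E u=\rho\wedge\Diamond(\Diamond\mu_k\wedge\Diamond u)$ for a certain $k$, and $\E\rho=\rho\neq0$. By $(*)$ there are nonzero $a\leq\rho$ and $e\leq\Diamond\mu_k\wedge\Diamond\rho$ with $a\leq\Diamond u$ for all nonzero $u\leq e$. By $(*)$ again, there are nonzero $e'\leq e$ and $b\leq\rho$ with $e'\leq\Diamond u$ for all nonzero $u\leq b$. Hence $a\leq\E u$ for all nonzero $u\leq b$.

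Let $\CC$ be the algebra of Theorem \ref{thm:rep} for $(\F^+)_\rho$, and let $c\in\CC$. If $b$ met both $c$ and its complement, then $a$ would lie below both. So $b$, and hence $\E b$, lies below $c$ or below its complement. Thus $\E b$ is an atom of $\CC$. The ultrafilter $G$ it generates is generic, with $V[G]=V$. Theorem \ref{thm:rep} and Lemma \ref{lem:code} now give $\theta\notin\Val$.
\end{proof}

\section{Results}\label{sec:results}

\subsection{Exact complexity}

\begin{theorem}\label{thm:main}
\[\Con_\FP\equiv_m\Con_\Co\equiv_m\Corr\equiv_m\Elem\equiv_m\Ind\equiv_m\VO,\qquad\Con_\Kr\equiv_m\Con_\Hu\equiv_m\Val.\]
\end{theorem}
\begin{proof}
The lower bounds are Theorems \ref{thm:sound} and \ref{thm:soundH}.

For limit $\lambda>\omega$, $V_\lambda$ is correct about completeness, modal validity and first-order satisfaction for the structures it contains. So membership in any of the seven modal sets holds iff it holds in every such $V_\lambda$. For $\Elem$ and $\Ind$, this uses that there are only countably many candidates $\alpha$ or $\psi$, so that counterexamples to all of them fit into a single $V_\lambda$. Thus all seven sets are $\Pi_2$-definable. The upper bounds follow from Fact \ref{fact:pi2}, Lemma \ref{lem:upper} and Theorem \ref{thm:pers}.
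\end{proof}

The reductions are fixed computable maps whose correctness is provable in ZFC. They can therefore be used in every generic extension and in every transitive model of ZFC.

\subsection{Forcing invariance and Thomason's theorem}

By (\ref{eq:strict}) and Theorem \ref{thm:soundH}, Kripke consequence can always be changed by forcing. Possibility consequence behaves differently.

\begin{theorem}\label{thm:indep}
\begin{enumerate}
\item Assume PCW. Then $\Con_\FP$, $\Con_\Co$, $\Corr$, $\Elem$ and $\Ind$ are the same in all generic extensions. So is the set of finitely axiomatizable logics in $\ML(\FP)$.
\item If $V=L$, then $\Con_\FP$ is many-one equivalent to second-order validity.
\item There is a generic extension in which second-order validity is not arithmetical in $\Con_\FP$.
\end{enumerate}
Hence, if ZFC is consistent, it does not decide whether second-order validity is many-one reducible to $\Con_\FP$, nor whether it is Turing reducible to it.
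\end{theorem}
\begin{proof}
(1) Combine Theorem \ref{thm:main} with Fact \ref{fact:woodin}(1). The logic axiomatized by $\phi$ is in $\ML(\FP)$ iff it contains every $\psi$ with $\phi\vDash_\FP\psi$.

(2) The set $\Val^L$ is $\Pi_2$-definable and unchanged by forcing, so $\Val^L\leq_m\VO$ by Lemma \ref{lem:upper}. Also $\Con_\FP\leq_m\Val$, since $\Con_\FP$ is $\Pi_2$-definable.

(3) We begin with the standard argument for a maximality principle (cf.\ \cite{Ha03}). Let $Z$ be the set of those $\theta$ for which some poset $Q_\theta$ forces $\theta\in\VO$. Let $G$ be generic for the finite-support product of the $Q_\theta$, for $\theta\in Z$. A generic extension of a generic extension is a generic extension. Hence $\Omega$-validity, once forced, is preserved by further forcing, and $\VO=Z$ in every generic extension of $V[G]$.

Choose $r\subseteq\omega$ not arithmetical in $Z$. Over $V[G]$, force GCH below $\aleph_\omega$, and then use Easton forcing to arrange that $2^{\aleph_{2n}}=\aleph_{2n+1}$ iff $n\in r$. In the resulting model $r$ is $\Pi_2$-definable, so $r\leq_m\Val$, whereas $\Con_\FP\equiv_mZ$.
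\end{proof}

\subsection{Humberstone frames}

\begin{theorem}\label{thm:humb}
$\ML(\Kr)\subsetneq\ML(\Hu)\subsetneq\ML(\FP)$.
\end{theorem}
\begin{proof}
By (\ref{eq:strict}) there is $\theta\in\Val\setminus\VO$. By Theorem \ref{thm:sound}, some full possibility frame validates $\phi_\theta$ but not $\neg\rho$. By Theorem \ref{thm:soundH}, its logic is not in $\ML(\Hu)$.

For the first inclusion we use a formula that splits propositions, an idea of \cite{Ve03} and \cite{Ho25}. Let $\F$ have points $d_0,d_1$, and $n_s,c_s$ for all finite binary strings $s$. Put $c_t\sqsubseteq c_s$ iff $t$ extends $s$; on the other points $\sqsubseteq$ is the identity. The arrows are
\begin{gather*}
d_1\to d_0,\qquad n_s\to d_0,\qquad n_{s0}\to d_1,\qquad n_{s0}\to n_s,\qquad n_{s1}\to n_s,\\
n_s\to c_t\ \text{ if $t$ extends $s$},\qquad c_t\to n_s\ \text{ if $s$ and $t$ are comparable}.
\end{gather*}
Conditions (H1) and (H2) are immediate. The only nontrivial case of (H3) is $c_t\to n_s$, where the longer of $s$ and $t$ provides the refinement.

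The formula $\rho$ holds exactly at the $n_s$, and $\rho\wedge\neg\Diamond\rho$ exactly at $n_\varnothing$. The formula $\tau=\Diamond\top\wedge\neg\Diamond\Box\bot$ holds exactly at the $c_s$, and $\Diamond\mu_1$ exactly at the $n_{s0}$. Put
\[\iota(p)=\rho\wedge\Box(\tau\to p),\qquad\sigma(p)=\Diamond\bigl(\Diamond\mu_1\wedge\Diamond(\iota(p)\wedge\neg\Diamond\iota(p))\bigr).\]
Let $p$ have value $X$, and call $s$ \emph{minimal} if $c_s\in X$ and no proper initial segment of $s$ has this property. The formula $\iota(p)$ holds at $n_s$ iff $c_s\in X$. So $\iota(p)\wedge\neg\Diamond\iota(p)$ holds exactly at the $n_s$ with $s$ minimal. Distinct minimal strings are incomparable. Hence, for minimal $s$, the point $c_{s0}$ satisfies $p\wedge\sigma(p)$ and the point $c_{s1}$ satisfies $p\wedge\neg\sigma(p)$. Therefore $\F$ validates
\[\rho\wedge\neg\Diamond\rho\wedge\Diamond(\tau\wedge p)\ \to\ \Diamond(p\wedge\sigma(p))\wedge\Diamond(p\wedge\neg\sigma(p)).\]
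Any Kripke frame validating this formula also validates $\neg(\rho\wedge\neg\Diamond\rho\wedge\Diamond\tau)$, as one sees by letting $p$ be a singleton. The latter formula fails in $\F$ at $n_\varnothing$. So the logic of $\F$ is not in $\ML(\Kr)$.
\end{proof}

\section{Completeness of the method of definable valuations}\label{sec:val}

A correspondence between $\phi$ and $\alpha$ has two halves. That $\alpha$ guarantees the validity of $\phi$ is a first-order entailment, by Lemma \ref{lem:full}, and so has a first-order proof whenever it is true. For the other half, the Sahlqvist method gives a uniform definition of a valuation falsifying $\phi$ on any frame where $\alpha$ fails. In this section we ask whether a uniform definition always exists. We assume PCW throughout.

\subsection{Valuation schemes}

An \emph{ordinal frame} is a full possibility frame whose domain is an ordinal. Every frame is isomorphic to one, and the well-order allows a definition to choose points. Valuations are restricted to the variables of the formula in question.

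\begin{definition}
A \emph{valuation scheme} for $(\phi,\alpha)$ is a function $S$ which assigns to each countable ordinal frame $\F\nvDash\alpha$ a valuation $S(\F)$ on $\F$ falsifying $\phi$, and which is definable over $(\HC,\in,A)$ for some universally Baire set $A$. A \emph{Kripke valuation scheme} is defined in the same way, for Kripke frames only.
\end{definition}

\begin{example}
Suppose ALBA \cite{Zh16} succeeds on $\phi$ with output $\alpha$. On a frame refuting $\alpha$, take the first tuple of points whose regular open closures falsify the pure quasi-inequalities produced. The minimal valuations computed by the run are first-order definable from this tuple, and falsify $\phi$. This is a valuation scheme with $A=\varnothing$. The definition also admits valuations built by transfinite recursion along the frame, and all projective constructions.
\end{example}

By Fact \ref{fact:woodin}(3), in every generic extension the definition of $S$, read over $(\HC^{V[G]},\in,A^G)$, yields a function $S^G\supseteq S$. It supplies a falsifying valuation on every ordinal frame which refutes $\alpha$ and is countable in $V[G]$.

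\begin{theorem}[PCW]\label{thm:omega}
\begin{enumerate}
\item If $(\phi,\alpha)$ has a valuation scheme, then $\phi$ implies $\alpha$, on frames of all cardinalities.
\item The $\Omega$ conjecture holds if and only if every $(\phi,\alpha)\in\Corr$ has a valuation scheme.
\item There are $\phi$ and $\alpha$ which define the same Kripke frames but have no Kripke valuation scheme.
\end{enumerate}
\end{theorem}

The main step is the following proposition, which is proved in the next subsection.

\begin{prop}\label{prop:scheme}
$(\phi,\alpha)$ has a valuation scheme iff there is a universally Baire set $A$ such that every $A$-closed model satisfies ``$\phi$ implies $\alpha$''.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:omega}]
(1) Let $\F\nvDash\alpha$ be an ordinal frame. Let $G$ be generic for $\mathrm{Col}(\omega,\kappa)$, where $\kappa$ is infinite and at least the size of $\F$. The valuation $S^G(\F)$ is a finite tuple of sets of ordinals. It is definable in $V[G]$ from $\F$ and a ground-model tree for $A$. By homogeneity of the collapse it belongs to $V$, where it still falsifies $\phi$.

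(2) Assume the $\Omega$ conjecture, and let $(\phi,\alpha)\in\Corr$. Let $\theta$ be the sentence given by Fact \ref{fact:pi2} for this $\Pi_2$ statement. By Theorem \ref{thm:pers}, $\theta\in\VO$. So for some universally Baire $A$, every $A$-closed model satisfies $\theta\in\VO$, hence $\theta\in\Val$, hence $(\phi,\alpha)\in\Corr$. Proposition \ref{prop:scheme} gives a scheme.

Conversely, assume that all members of $\Corr$ have schemes, and let $\theta\in\VO$. By Theorem \ref{thm:sound}, $(\phi_\theta,\alpha_0)\in\Corr$. By Proposition \ref{prop:scheme}, for some universally Baire $A$ every $A$-closed model satisfies $\phi_\theta\vDash_\FP\neg\rho$. By Theorem \ref{thm:sound} applied inside such a model, it satisfies $\theta\in\VO$. So $\theta$ is $\Omega$-provable.

(3) Take $\theta\in\Val\setminus\VO$. By Theorem \ref{thm:soundH}, $\phi_\theta$ and $\alpha_0$ define the same Kripke frames in $V$, but some $V[H]$ has a Kripke frame $\F$ on an ordinal which validates $\phi_\theta$ and refutes $\alpha_0$. Suppose there were a Kripke valuation scheme in $V$. Collapsing $\F$ over $V[H]$ and arguing as in (1), we would obtain a valuation in $V[H]$ falsifying $\phi_\theta$ on $\F$, a contradiction.
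\end{proof}

\subsection{Valuation schemes and closed models}

A \emph{simple name} over a poset $Q$ is a subset $\tau$ of $\{\check n\mid n\in\omega\}\times Q$. For any filter $g\subseteq Q$, put $\tau_g=\{n\mid(\check n,q)\in\tau\text{ for some }q\in g\}$. For universally Baire $A$, let
\[P_A=\{(Q,q,\tau)\in\HC\mid\tau\text{ is a simple name over $Q$ and }q\Vdash_Q\tau\in A^{\dot G}\}.\]
The following lemma is standard, and we include the argument.

\begin{lemma}\label{lem:PA}
$P_A$ is definable over $(\HC,\in,A)$.
\end{lemma}
\begin{proof}
We claim that $(Q,q,\tau)\in P_A$ iff there is a countable family $\mathcal D$ of dense subsets of $Q$ such that $\tau_g\in A$ for every filter $g\ni q$ meeting all members of $\mathcal D$. Fix trees $T,T'$ for $A$ and $Q$.

If $q$ forces $\tau\in p[T]$, choose a name for a branch witnessing this. Countably many dense sets ensure that a filter $g\ni q$ decides every initial segment of the branch, and that the real so decided is $\tau_g$. Then $\tau_g\in p[T]=A$.

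Otherwise some $q'\leq q$ forces $\tau\in p[T']$, and we obtain a similar family $\mathcal D'$ for $q'$ and $T'$. Given any countable $\mathcal D$, there is a filter $g\ni q'$ meeting all members of $\mathcal D\cup\mathcal D'$. Then $q\in g$ and $\tau_g\notin A$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:scheme}]
\emph{From schemes to closed models.} Let $S$ be a scheme definable from $A$. Let $B$ be the set of reals which code a tuple $(\lhd,\sqsubseteq,R,i,n)$ with these properties:
\begin{itemize}
\item $\lhd$ is a well-order of a subset of $\omega$, with transitive collapse $e$;
\item $e$ carries $\sqsubseteq$ and $R$ to an ordinal frame $\F\nvDash\alpha$;
\item $e(n)\in S(\F)(p_i)$.
\end{itemize}
By Fact \ref{fact:woodin}(2), $B$ is universally Baire. By Fact \ref{fact:woodin}(3), $B^G$ has the same description in terms of $S^G$.

Let $M$ be $B$-closed, and let $\F\in M$ be an ordinal frame with domain $\kappa$ which refutes $\alpha$. Let $G$ be $V$-generic for $\mathrm{Col}(\omega,\max(\kappa,\omega))$. Then $M[G]$ contains an injection of $\kappa$ into $\omega$, as well as the set $B^G\cap M[G]$. From these it can read off $S^G(\F)=S(\F)$.

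So each $X=S(\F)(p_i)$ is the value of a name $\dot X\in M$. Since $X\in V$, some $q\in G$ forces $\dot X=\check X$ over $V$. Then $X=\{\xi<\kappa\mid q\Vdash\check\xi\in\dot X\}$, and this set is in $M$ because forcing for atomic formulas is absolute. Thus $S(\F)\in M$, and $M$ sees that $\F\nvDash\phi$. Hence $M$ satisfies ``$\phi$ implies $\alpha$''.

\emph{From closed models to schemes.} Suppose all $A$-closed models satisfy ``$\phi$ implies $\alpha$''. Given a countable ordinal frame $\F=(\kappa,\sqsubseteq,R)$ refuting $\alpha$, consider the hierarchy of sets constructible relative to three predicates:
\[N_\gamma=L_\gamma[P_A,\sqsubseteq,R],\qquad N=N_{\omega_1}.\]
By Lemma \ref{lem:PA}, the sequence of countable levels and the canonical well-order of $N$ are definable over $(\HC,\in,A)$, uniformly in $\F$. Note that $\F\in N$.

Since $\omega_1$ is regular, $N$ satisfies all axioms of ZFC except possibly the power set axiom. Let $x\in N$. The well-order of $N$ and an enumeration of $x$ turn $\mathcal P(x)\cap N$ into a well-ordered set of reals in $L(A,\RR)$. By Fact \ref{fact:woodin}(2) it is countable. So it is contained in a countable level $N_\gamma$, and belongs to $N_{\gamma+1}$. Hence $N\vDash\mathrm{ZFC}$.

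Choose a countable limit ordinal $\gamma$ such that $M=N_\gamma$ contains $\F$ and is an elementary substructure of $N$. We check that $M$ is $A$-closed. For every $x\in M$ we have $P_A\cap x\in M$. So for a poset $Q\in M$, the name
\[\dot A=\{(\tau,q)\mid\tau\in M\text{ and }(Q,q,\tau)\in P_A\}\]
belongs to $M$. If $G\subseteq Q$ is $V$-generic, every real of $M[G]$ has a simple name in $M$, so the value of $\dot A$ is $A^G\cap M[G]$.

By hypothesis, then, $M$ contains a valuation on $\F$ falsifying $\phi$. Let $S(\F)$ be the first such valuation in the canonical well-order of $N$. This defines a valuation scheme.
\end{proof}

\section{Conclusions and future directions}\label{sec:concl}

\subsection{The effect of giving up atoms}

Passing from Kripke frames to full possibility frames replaces truth in the universe by truth in all of its generic extensions. By Theorem \ref{thm:main}, giving up complete additivity as well leaves the complexity unchanged. Under large cardinals, every correspondence over possibility frames is thereby protected from forcing. Whether each one also has a uniform explanation by definable valuations is exactly the $\Omega$ conjecture. We do not decide that conjecture, but Theorem \ref{thm:omega} shows that any counterexample to it would appear in the correspondence theory of a single box.

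\subsection{Transitive and intuitionistic settings}

Our lower bounds simulate converse modalities on non-transitive frames. We do not know whether consequence over transitive full possibility frames is also equivalent to $\Omega$-validity. The same question arises for complete Heyting algebras, where the argument given for $\Con_\Co$ in Theorems \ref{thm:pers} and \ref{thm:main} provides the upper bound.

\end{document}
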